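# A short proof of the rigidity trichotomy for composition operators on $H^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the trichotomy of Laitila, Nieminen, Saksman and Tylli for composition operators on Hardy spaces. If $|\varphi|=1$ on a set of positive measure, we write down an inner function $v$ such that $f\mapsto f\circ v\circ\varphi$ is bounded below on $H^p$. Thus $C_\varphi$ fixes a copy of $H^p$ itself, also for $p=1$. The remaining case follows from one elementary lemma on sequences that tend to zero in measure. The proof does not use Carleson measures, BMOA, or the Dosev–Johnson–Schechtman theorem.

## 1. The theorem, earlier proofs, and what is new

Let $\mathbb D$ be the unit disc and $m$ the normalised Lebesgue measure on $\mathbb T=\partial\mathbb D$. We identify functions in $H^p$ with their radial limits. For an analytic map $\varphi:\mathbb D\to\mathbb D$, put
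$$C_\varphi f=f\circ\varphi,\qquad E_\varphi=\{\zeta\in\mathbb T:|\varphi(\zeta)|=1\}.$$

An operator $T$ on $H^p$ *fixes a copy of* $X$ if it is bounded below on a subspace isomorphic to $X$. Equivalently, $TJ$ is bounded below for some bounded operator $J:X\to H^p$.

The classical compactness criterion says that $C_\varphi$ is compact on $H^p$ if and only if
$$\lim_{|w|\to1}\frac{N(\varphi,w)}{\log(1/|w|)}=0,\qquad\text{where } N(\varphi,w)=\sum_{\varphi(z)=w}\log\frac1{|z|}.\tag{S}$$
Preimages are counted with multiplicity. This is due to Shapiro [11] for $p=2$, and compactness does not depend on $p\in(0,\infty)$ [12]. We take this criterion as known, as does [9], and use it only to translate "compact" into (S).

**Theorem 1** (Laitila–Nieminen–Saksman–Tylli [9, Theorem 1.1]). *Let $1\le p<\infty$, $p\ne2$. Exactly one of the following holds.*

1. *$C_\varphi$ is compact on $H^p$.*
2. *$C_\varphi$ fixes a copy of $\ell^p$ but no copy of $\ell^2$.*
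3. *$C_\varphi$ fixes copies of $\ell^2$ and $\ell^p$. In this case, if $p>1$, it also fixes a copy of $L^p(0,1)$.*

*Case 1 occurs if and only if (S) holds. Case 2 occurs if and only if (S) fails and $m(E_\varphi)=0$. Case 3 occurs if and only if $m(E_\varphi)>0$. In particular, $C_\varphi$ is compact if and only if it fixes no copy of $\ell^p$.*

### Earlier proofs

The proof in [9] has four parts.

- The copy of $\ell^p$ comes from the reproducing-kernel form of the Carleson measure criterion for compactness, followed by a gliding hump argument.
- A second gliding hump excludes $\ell^2$ when $m(E_\varphi)=0$.
- The copy of $\ell^2$ comes from almost orthogonal powers of $\varphi$ and Paley's theorem. For $p<2$ the argument also uses Paley's theorem in BMOA, the boundedness of $C_\varphi$ on BMOA, and Fefferman's duality theorem.
- The copy of $L^p$ is first found in the harmonic Hardy space. It is transferred to $H^p$ by the deep result, from Dosev, Johnson and Schechtman [3], that the operators on $L^p$ fixing no copy of $L^p$ are closed under addition.

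Lindström, Miihkinen and Nieminen [10] extended the statements on $\ell^p$ and $\ell^2$ to weighted composition operators, building on these arguments.

Shi and Li [13] recently determined all $r$ for which $C_\varphi:H^p\to H^q$ fixes a copy of $\ell^r$ or $L^r$. They construct copies of $L^r$ for $p<r\le2$ using stable integrals and lacunary series. For the copies of $\ell^p$ and $L^p$ in Theorem 1 they quote [9].

### What is new

We deduce Theorem 1 from the following statement.

**Theorem 2.** *Let $1\le p<\infty$.*

**(a)** *If $m(E_\varphi)>0$, there are an inner function $v$ and a constant $c>0$, both independent of $p$, such that*
$$\|f\circ v\circ\varphi\|_p^p\ge c\,\|f\|_p^p\qquad(f\in H^p).$$
*In particular, $C_\varphi$ fixes a copy of $H^p$.*

**(b)** *If $m(E_\varphi)=0$, every infinite-dimensional closed subspace on which $C_\varphi$ is bounded below contains a copy of $\ell^p$.*

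**(c)** *If $m(E_\varphi)=0$ and $C_\varphi$ is not compact, then $C_\varphi$ fixes a copy of $\ell^p$.*

Part (a) is the main simplification, and to my knowledge its statement is new. One change of variables gives all three copies in case 3 at once, replacing both the BMOA argument and the appeal to [3].

The statements (b) and (c) are known [9, 10]. Here they follow from a single short lemma, and (c) starts from the definition of compactness rather than from a compactness criterion.

## 2. Standard facts

Theorem 2 uses only basic $H^p$ theory [4]. Composition operators are bounded on $H^p$ (Littlewood), and polynomials are dense in $H^p$.

For real $g\in L^1(\mathbb T)$, the Herglotz integral
$$H[g](z)=\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,g(\zeta)\,dm(\zeta)$$
is analytic in $\mathbb D$, and $H[g](0)=\int g\,dm$. Its real part is the Poisson integral $\int gP_z\,dm$, where $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$. This real part has radial limit $g$ almost everywhere. If $g\in L^2$, then $H[g]\in H^2$.

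For $f\in H^p$ we have
$$|f(z)|^p\le \operatorname{Re}H[\,|f|^p\,](z)\le\frac{2\|f\|_p^p}{1-|z|}\qquad(z\in\mathbb D).\tag{1}$$

To pass from Theorem 2 to Theorem 1 we use two more textbook results, both also used in [9]. Neither involves $\varphi$.

- **Paley's theorem** [14, Ch. V, Theorem 8.20]: $\|\sum_k c_kz^{2^k}\|_p\asymp\|c\|_{\ell^2}$ for $0<p<\infty$.
- **M. Riesz's theorem** [4, Ch. 4]: the projection $Q:\sum_{n\in\mathbb Z}a_n\zeta^n\mapsto\sum_{n\ge0}a_n\zeta^n$ is bounded on $L^p(\mathbb T)$ for $1<p<\infty$.

## 3. The case $m(E_\varphi)>0$

For an analytic map $\psi:\mathbb D\to\mathbb D$, define a Borel measure on $\mathbb T$ by
$$\nu_\psi(A)=m\{\zeta\in E_\psi:\psi(\zeta)\in A\}.$$

**Lemma 3** (Löwner's lemma). *We have $d\nu_\psi\le P_{\psi(0)}\,dm$, with equality if $\psi$ is inner.*

*Proof.* Let $g\ge0$ be continuous on $\mathbb T$, and extend it harmonically to $\mathbb D$. The mean value property of the bounded harmonic function $g\circ\psi$ gives
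$$\int g\,d\nu_\psi=\int_{E_\psi}g\circ\psi\,dm\le\int_{\mathbb T}g\circ\psi\,dm=g(\psi(0))=\int gP_{\psi(0)}\,dm .$$
Equality holds if $m(E_\psi)=1$. ∎

**Proof of Theorem 2(a).**

*Step 1: a lower bound on a set $F$.* By Lemma 3, $\nu_\varphi$ is absolutely continuous. Its mass is $m(E_\varphi)>0$, so its density is at least some $\delta>0$ on a Borel set $F$ with $0<m(F)<1$. For a polynomial $g$ we have $\|g\circ\varphi\|_p^p\ge\int|g|^p\,d\nu_\varphi$, and hence
$$\|g\circ\varphi\|_p^p\ge\delta\int_F|g|^p\,dm.\tag{2}$$
Both sides are continuous on $H^p$, so (2) holds for all $g\in H^p$.

*Step 2: an inner function that turns $F$ into a half circle.* Put
$$w=\exp\bigl(i\pi H[1_F]\bigr),\qquad u=\frac{w-i}{w+i}.$$
Since $0<\operatorname{Re}H[1_F]<1$ in $\mathbb D$, the function $w$ maps $\mathbb D$ into the upper half-plane. Thus $u$ maps $\mathbb D$ into $\mathbb D$.

The radial limits of $w$ are negative almost everywhere on $F$ and positive almost everywhere off $F$. Where $w$ is real, $|u|=1$ and $\operatorname{Im}u=-2w/(1+w^2)$. So $u$ is inner, and for almost every $\zeta\in\mathbb T$,
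$$\zeta\in F\iff u(\zeta)\in\mathbb T_+:=\{\xi\in\mathbb T:\operatorname{Im}\xi>0\}.$$

*Step 3: squaring turns the half circle into the whole circle.* Let $v=u^2$ and $\kappa=\min_{\mathbb T}P_{u(0)}>0$. For a polynomial $f$, apply (2) to $g=f\circ v$, and then apply Lemma 3 to $u$:
$$\|f\circ v\circ\varphi\|_p^p\ \ge\ \delta\int_F|f(u^2)|^p\,dm\ =\ \delta\int_{\mathbb T_+}|f(\xi^2)|^pP_{u(0)}(\xi)\,dm(\xi)\ \ge\ \frac{\delta\kappa}{2}\,\|f\|_p^p .$$
By density, the inequality between the outer terms holds for all $f\in H^p$. Thus $C_\varphi C_v$ is bounded below, and $C_\varphi$ fixes a copy of $H^p$. ∎

Step 1 appears in the proof of [9, Theorem 1.5]. The function in Step 2 is also known: $w$ is a Cayley inner function in the sense of Garcia and Sarason [6]. See also [5, §3.4] and [2, Theorem 7.2]. The new observation is that composition with $u^2$ turns the local estimate (2) into a global one while staying inside $H^p$.

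## 4. The case $m(E_\varphi)=0$

The next lemma is a classical disjointification principle, going back to Kadec and Pełczyński [8]. We include a proof.

**Lemma 4.** *Suppose that $f_n\to0$ in measure on $\mathbb T$ and $0<d\le\|f_n\|_p\le D$. Then, after passing to a subsequence,*
$$\frac d2\,\|c\|_{\ell^p}\le\Bigl\|\sum_kc_kf_k\Bigr\|_p\le2D\,\|c\|_{\ell^p}$$
*for all finitely supported sequences $c$.*

*Proof.* For fixed $j$, dominated convergence gives $\|\min(|f_j|,|f_n|)\|_p\to0$ as $n\to\infty$. Choose the subsequence inductively so that $\sum_{j<k}\|\min(|f_j|,|f_k|)\|_p\le2^{-k}d/8$ for every $k$. Then
$$G=\sum_k\sum_{j\ne k}\min(|f_j|,|f_k|)\qquad\text{satisfies}\qquad\|G\|_p\le d/4 .$$

The sets $A_k=\{|f_k|>|f_j|\text{ for all }j\ne k\}$ are disjoint. At each point outside $A_k$ we have $|f_k|=\min(|f_j|,|f_k|)$ for some $j\ne k$. Hence $\sum_k|f_k|1_{\mathbb T\setminus A_k}\le G$. It follows that $3d/4\le\|f_k1_{A_k}\|_p\le D$ and
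$$\Bigl\|\sum_kc_kf_k-\sum_kc_kf_k1_{A_k}\Bigr\|_p\le\|G\|_p\max_k|c_k|\le\frac d4\,\|c\|_{\ell^p}.$$
By disjointness, the norm of $\sum_kc_kf_k1_{A_k}$ lies between $\frac{3d}4\|c\|_{\ell^p}$ and $D\|c\|_{\ell^p}$. The lemma follows. ∎

Now let $m(E_\varphi)=0$. Then $\varphi(\zeta)\in\mathbb D$ for almost every $\zeta$, so
$$f_n\to0\text{ pointwise in }\mathbb D\quad\Longrightarrow\quad f_n\circ\varphi\to0\text{ a.e. on }\mathbb T.\tag{3}$$

**Proof of Theorem 2(b).** Let $C_\varphi$ be bounded below on an infinite-dimensional closed subspace $M$. As in [10], choose unit vectors $f_n\in M$ vanishing to order at least $n$ at $0$. Applying (1) to $f_n/z^n$ shows that $f_n\to0$ pointwise in $\mathbb D$. By (3) and Lemma 4, $C_\varphi(M)$ contains a copy of $\ell^p$. So does the isomorphic space $M$. ∎

For (c) we need a sequence that tends to zero in measure both before and after composition with $\varphi$. We obtain it by damping with outer functions, a standard device (see, for example, Havin [7]).

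**Proof of Theorem 2(c).** Take a bounded sequence in $H^p$ whose image under $C_\varphi$ has no convergent subsequence. By (1) and Montel's theorem, a subsequence converges locally uniformly, and its limit lies in $H^p$. Subtracting the limit, discarding finitely many terms and rescaling, we obtain $f_n$ with
$$\|f_n\|_p\le1,\qquad f_n\to0\text{ pointwise in }\mathbb D,\qquad\|f_n\circ\varphi\|_p\ge d>0 .$$
By (3) and bounded convergence, $\int\min(|f_n\circ\varphi|^p,R)\,dm\to0$ for each fixed $R$. Passing to a subsequence, we may therefore assume that
$$\int_{\mathbb T}\min(|f_n\circ\varphi|^p,n)\,dm\to0.\tag{4}$$

Put
$$k_n=\exp\Bigl(-\frac{H[\,|f_n|^p\,]}{pn}\Bigr),\qquad g_n=(1-k_n)f_n .$$
Then $|k_n|\le1$, so $\|g_n\|_p\le2$. We check that both $(g_n)$ and $(g_n\circ\varphi)$ satisfy the remaining hypotheses of Lemma 4.

*Both tend to zero in measure.* For $g_n\circ\varphi$ this follows from (3). For $g_n$, note that $k_n(0)\ge e^{-1/(pn)}$, so
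$$\|1-k_n\|_2^2\le2-2k_n(0)\to0.$$
Thus $1-k_n\to0$ in measure. Since $m\{|f_n|>R\}\le R^{-p}$ for all $n$ and $R>0$, also $g_n\to0$ in measure.

*Both have norms bounded away from zero.* By (1), everywhere in $\mathbb D$,
$$|f_n-g_n|^p=|k_nf_n|^p\le|f_n|^pe^{-|f_n|^p/n}\le\min(|f_n|^p,n).$$
So (4) gives $\|f_n\circ\varphi-g_n\circ\varphi\|_p\to0$. For large $n$, therefore, $\|g_n\circ\varphi\|_p\ge d/2$ and $\|g_n\|_p\ge d/(2\|C_\varphi\|)$.

Applying Lemma 4 twice, we find a subsequence along which
$$\Bigl\|\sum_nc_ng_n\Bigr\|_p\asymp\|c\|_{\ell^p}\asymp\Bigl\|C_\varphi\sum_nc_ng_n\Bigr\|_p .$$
Hence $C_\varphi$ fixes a copy of $\ell^p$. ∎

## 5. Proof of Theorem 1

We first recall why $H^p$ contains the three spaces in question.

- For $\ell^2$, this is Paley's theorem.
- For $\ell^p$, apply Lemma 4 to the unit vectors $(1-r_n^2)^{1/p}(1-r_nz)^{-2/p}$ with $r_n\uparrow1$. They tend to zero on $\mathbb T\setminus\{1\}$.
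- For $L^p(0,1)\cong L^p(\mathbb T)$ with $p>1$, use Boas's map [1]. It sends a trigonometric polynomial $g=\sum a_n\zeta^n$ to
$$Bg=\sum_{n\ge0}a_nz^{2n}+\sum_{n\ge1}a_{-n}z^{2n-1}.$$
The even and odd parts of $Bg$ have norms $\|Qg\|_p$ and $\|g-Qg\|_p$. By Riesz's theorem, $\|Bg\|_p\asymp\|Qg\|_p+\|g-Qg\|_p\asymp\|g\|_p$.

If $m(E_\varphi)>0$, then $C_\varphi$ fixes a copy of $H^p$ by Theorem 2(a). It therefore fixes a copy of each space just listed, and case 3 holds.

Suppose that $m(E_\varphi)=0$ and (S) fails. Then $C_\varphi$ is not compact, so it fixes a copy of $\ell^p$ by Theorem 2(c). It fixes no copy of $\ell^2$ by Theorem 2(b), because $\ell^p$ does not embed in a Hilbert space when $p\neq2$. So case 2 holds.

If (S) holds, then $C_\varphi$ is compact, which is case 1.

These three hypotheses cover every $\varphi$. The three conclusions are mutually exclusive, because a compact operator is not bounded below on any infinite-dimensional subspace. Hence each of the three implications is an equivalence. The last assertion of the theorem follows, since $C_\varphi$ fixes a copy of $\ell^p$ in both cases 2 and 3. ∎

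## 6. Two by-products

**All fixed spaces in case 3.** If $m(E_\varphi)>0$, Theorem 2(a) shows that $C_\varphi$ fixes a copy of an infinite-dimensional space $X$ if and only if $X$ embeds in $H^p$. Together with Theorem 2(b), it also gives, for $p\ne2$,
$$C_\varphi\text{ fixes a copy of }H^p\iff m(E_\varphi)>0.$$
Problem 4.3(2) of [9] asks for an analogue at $p=1$ of the statement about $L^p$. Shi and Li [13] answered it in terms of the spaces $L^r$, $1<r\le2$. The equivalence above gives an answer with the whole space $H^1$.

**The range $0<p<1$.** Theorems 1 and 2 hold for $0<p<1$ with the same proofs. Every quoted fact remains valid in this range except Riesz's theorem, which is not needed. The triangle inequality is replaced by the subadditivity of $\|\cdot\|_p^p$. In Lemma 4 one arranges $\|G\|_p^p\le d^p/4$ and obtains
$$\tfrac12d^p\,\|c\|_{\ell^p}^p\le\Bigl\|\sum_kc_kf_k\Bigr\|_p^p\le2D^p\,\|c\|_{\ell^p}^p .$$
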